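\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\gld}{gl.dim.}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
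\newcommand{\V}{\mathcal{V}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\h}[1]{\widehat{#1}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}

\begin{document}
\title[Auslander regularity at every radius]{Auslander regularity and Bernstein's inequality for $p$-adic Banach algebras at every radius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Over any complete nonarchimedean field of mixed characteristic, we prove Auslander regularity and compute the global dimension for the completed enveloping algebra of any Lie lattice, for the completed ring of differential operators attached to any smooth Lie lattice on a smooth affinoid, and for the distribution algebra $D_r(G,K)$ of any radius $1/p\leq r<1$. For differential operators, the global dimension is the dimension of the affinoid. This follows from a Bernstein inequality for a general class of Banach algebras.
\end{abstract}
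\maketitle
\tableofcontents

\section{Introduction}
Fix a field $K$ of characteristic zero, complete for a nonarchimedean absolute value with $|p|=1/p$. The valuation may be discrete or dense. We write $R$ for the valuation ring, $\m$ for its maximal ideal and $k$ for the residue field, and we choose $0\neq\pi\in\m$. A hat denotes $\pi$-adic completion, and the subscripts $K$ and $k$ denote base change from $R$.

We study three families of Banach algebras.
\begin{enumerate}[(i)]
\item For a finite-dimensional Lie algebra $\mathfrak g$ over $K$ with a finitely generated Lie lattice $\mathfrak g_R$, put $U_n=\h{U(\pi^n\mathfrak g_R)}_K$.
\item Let $X=\Sp O$ be a smooth affinoid of pure dimension, and $\O\subseteq O$ an admissible affine formal model. Let $\L\subseteq\Der_K(O)$ be a smooth Lie lattice: a finitely generated projective $\O$-submodule which spans $\Der_K(O)$, is closed under the bracket and preserves $\O$. Put
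\[ D_n=\h{U_\O(\pi^n\L)}_K. \]
The limit of these algebras is the ring of analytic differential operators of \cite{DcapOne}. For the $m$-dimensional polydisc with its standard lattice, $D_n$ is the Tate-Weyl algebra $\h{A_{m,n}}$.
\item Let $L\subseteq K$ be finite over $\mathbb Q_p$ and let $G$ be a compact locally $L$-analytic group. The choice of an open normal uniform subgroup determines Banach completions $D_r(G,K)$, $1/p\leq r<1$, of the distribution algebra of $G$ (see \cite{ST} and subsection \ref{distr}).
\end{enumerate}

Our main result is as follows.

\begin{thm}\label{Main}\leavevmode
\begin{enumerate}[(i)]
\item For every $n\geq0$, $U_n$ is Auslander regular and $\gld U_n=\dim_K\mathfrak g$.
\item For every $X$, $\O$, $\L$ as above and every $n\geq0$, $D_n$ is Auslander regular and $\gld D_n=\dim X$.
\item For every real number $r$ with $1/p\leq r<1$, $D_r(G,K)$ is Auslander regular and $\gld D_r(G,K)=\dim_LG$.
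\end{enumerate}
\end{thm}

The closest earlier work is due to Bode. In \cite[Theorem 1.1]{Bode1} he proves (i) for $n\geq1$, (ii) for Tate-Weyl algebras with $n\geq1$, and (iii) for a sequence of radii tending to $1$. In \cite[Theorem 1.1]{Bode2} he shows that a smooth rigid variety $X$ has an affinoid covering, with suitably chosen models and lattices, for which the $D_n$ are Auslander regular of global dimension at most $2\dim X+3$. He reports there that Pe\~na V\'azquez has lowered this bound to $2\dim X$ for a large class of spaces. For general $X$, the bound $\dim X$ is obtained in \cite{Bode2} only in the limit $n\to\infty$. Part (ii) gives the exact value at each level, without shrinking $X$ or changing the lattice.

For discretely valued $K$, enveloping algebras and Tate-Weyl algebras were treated by Ardakov--Wadsley \cite[Theorem 3.3, Corollary 7.4]{AW}. In the same setting, Ardakov--Bode--Wadsley \cite[Theorem A]{ABW} proved the Auslander--Gorenstein property for suitably chosen lattices, and Caro \cite{Caro} proved Bernstein's inequality for arithmetic differential operators on smooth formal schemes. Distribution algebras were treated by Schneider--Teitelbaum \cite[Theorem 8.9]{ST} for $L=\mathbb Q_p$, and by Schmidt \cite{Schmidt} for general $L$ and a cofinal family of radii. As far as we know, (ii) and (iii) are new in the stated generality even when $K$ is discretely valued.

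The usual strategy is to lift regularity from the reduction of a unit ball. This cannot give Theorem \ref{Main}. In (ii) the special fibre of $\O$ need not even be Cohen--Macaulay, and in (iii) the reduction is typically non-reduced when $L\neq\mathbb Q_p$. We use instead that all these reductions are finite over their centres. An integral model with this property, and a mild finiteness condition, will be called a PI model (Definition \ref{model}). Finitely generated modules over its generic fibre have a dimension $\Dim$, the dimension of the support of a reduction. Parts (i) and (ii) are instances of the first of the following results, and its last assertion rests on the second.

\begin{thm}\label{LRthm}
Let $X=\Sp O$ be a non-empty smooth affinoid of pure dimension $d$ with admissible formal model $\O$. Let $\L$ be an $(R,\O)$-Lie--Rinehart algebra which is projective of rank $e$ over $\O$. Then $D=\h{U_\O(\L)}_K$ is Auslander regular and $e\leq\gld D\leq d+e$. If the anchor map $\L_K\to\Der_K(O)$ is surjective, then $\gld D=e$.
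\end{thm}

\begin{thm}\label{Bernstein}
Let $\A$ be a PI model, $A=\A_K$, and let $X=\Sp O$ be a non-empty smooth affinoid of pure dimension $d$. Suppose that $\iota:O\to A$ is a continuous $K$-algebra morphism, and that for each $\partial\in\Der_K(O)$ there is $\delta\in A$ with $[\delta,\iota(f)]=\iota(\partial f)$ for all $f\in O$. Then $\Dim M\geq d$ for every non-zero finitely generated $A$-module $M$.
\end{thm}

The proofs of Bernstein's inequality in \cite{AW} and \cite{Bode1} exploit two commuting subalgebras, attached to a generic subspace of a symplectic space and to its orthogonal. We keep the idea of commuting subalgebras, but construct them without any linear structure. A module of dimension $s$ yields a finitely generated module over a Tate-Weyl algebra in $s$ variables, on which $A$ acts by endomorphisms. We then bound $d$ by the global dimension of this Tate-Weyl algebra, which is known by induction on $s$. This second step is an analytic relative of Resco's method for bounding commutative subfields of division algebras \cite{Resco}. We use neither almost mathematics nor the results of \cite{Bode1,Bode2}.

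In section 2, we set up PI models and their dimension theory.

In section 3, we give criteria for Auslander regularity and verify them for the algebras in Theorem \ref{LRthm}.

In section 4, we prove Theorem \ref{Bernstein}.

In section 5, we deduce Theorems \ref{LRthm} and \ref{Main}, and we also treat Weyl algebras completed at arbitrary real radii.

\section{Background on PI models}
The letters $\epsilon$ and $\varpi$ always denote non-zero elements of $\m$. Modules are left modules unless stated otherwise, and derivations of affinoid algebras are continuous.

\subsection{Lifting from the residue field}
\begin{defn}\label{model}
A \textbf{PI model} is a $\pi$-adically complete, torsionfree $R$-algebra $\A$ such that
\begin{enumerate}[(a)]
\item $\A/\pi_0$ is a finitely presented associative $R/\pi_0$-algebra for some $0\neq\pi_0\in\m$;
\item $\A_k$ is a finite module over a finitely generated central $k$-subalgebra $Z$.
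\end{enumerate}
A \textbf{lattice} is a finitely generated $\A$-module without $R$-torsion.
\end{defn}

The definition is left-right symmetric. The ring $\A_k$ is Noetherian, and $\m\A$ lies in the Jacobson radical of $\A$. The next lemma replaces the use of a uniformizer. It is in the spirit of the bald subring arguments of \cite{BGR}.

\begin{lem}\label{spread}
Let $\B$ be an $R$-algebra satisfying (a).
\begin{enumerate}[(i)]
\item If $Q$ is a finitely presented $\B$-module, then $Q/\epsilon$ is free over $R/\epsilon$ for some $\epsilon$.
\item Let $F'\to F\to F''$ be a complex of finite free $\B$-modules which is exact after applying $-\otimes_Rk$. Then there is an $\epsilon$ such that it is exact after applying $-\otimes_RV$ for every $R/\epsilon$-module $V$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix a finite presentation of $\B/\pi_0$, and express the entries of the relevant matrices as non-commutative polynomials in the generators. Let $S\subseteq R/\pi_0$ be the subring generated by the finitely many coefficients of these polynomials and of the relations. As $S$ is Noetherian, the prime $\mathfrak p=\ker(S\to k)$ is finitely generated. It therefore maps to zero in $R/\epsilon$ for some $\epsilon$ dividing $\pi_0$. Elements of $S\setminus\mathfrak p$ map to units, so $S\to R/\epsilon$ factors through the field $k_0=\mathrm{Frac}(S/\mathfrak p)$.

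Hence $\B/\epsilon=B_0\otimes_{k_0}R/\epsilon$ for a $k_0$-algebra $B_0$ over which the matrices are defined. In (i), $Q/\epsilon$ is thus the base change of a $k_0$-vector space. In (ii), the complex over $B_0$ is exact because its base change to $k$ is, and it stays exact under $-\otimes_{k_0}V$.
\end{proof}

\begin{prop}\label{lift}
Let $\A$ be a PI model.
\begin{enumerate}[(i)]
\item A submodule of a finitely generated $\A$-module is finitely generated if the quotient is torsionfree. In particular, $\A_K$ is Noetherian and lattices are finitely presented.
\item A lattice $\M$ is $\pi$-adically complete, and $\M/\varpi$ is free over $R/\varpi$ for all $\varpi$. Every resolution of $\M_k$ by finite free modules lifts to one of $\M$.
\item Let $F'\xrightarrow{u}F\xrightarrow{v}F''$ be a complex of finite free $\A$-modules which is exact modulo $\m$. Then it is exact, and $\mathrm{coker}\,v$ is torsionfree.
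\end{enumerate}
\end{prop}
\begin{proof}
(i) It suffices to treat $\N\subseteq F$ with $F$ finite free and $F/\N$ torsionfree. Then $\N_k\subseteq F_k$ is finitely generated. Let $\N'\subseteq\N$ be generated by lifts of finitely many generators. For suitable $\epsilon$, the map $(F/\N')/\epsilon\to(F/\N)/\epsilon$ goes from a free to a flat $R/\epsilon$-module, by Lemma \ref{spread}. It is bijective modulo $\m$, hence injective by \cite[Theorem 7.10]{Mats}. So $\N=\N'+(\N\cap\epsilon F)=\N'+\epsilon\N$. Iterating, and using the completeness of $\A$, we get $\N=\N'$.

(ii) The submodule $\bigcap_n\pi^n\M$ is $\pi$-divisible, and finitely generated by (i). It vanishes by Nakayama's lemma. Thus $\M$ is a separated quotient of a complete module, hence complete. The flat $R/\varpi$-module $\M/\varpi$ is free modulo a nilpotent ideal by Lemma \ref{spread}, hence free. Finally, a surjection from a finite free module onto $\M_k$ lifts to a surjection onto $\M$. Its kernel is a lattice which reduces to the original kernel, so we can repeat the construction.

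(iii) By Lemma \ref{spread}, the complex is exact modulo some $\epsilon$. If $v(x)\in\epsilon F''$, then $x=u(y)+\epsilon x'$ and $v(x)=\epsilon v(x')$. Hence $\mathrm{coker}\,v$ has no $\epsilon$-torsion. If $v(x)=0$, then $v(x')=0$, and iterating shows that $x\in u(F')$.
\end{proof}

\subsection{Central elements and dimension}
We call an element of an $R$-algebra \textbf{residually central} if it is central modulo $\m$.

\begin{lem}\label{central}
Let $\B$ be an $R$-algebra satisfying (a).
\begin{enumerate}[(i)]
\item A residually central element $z$ is central modulo some $\epsilon$. Given $\varpi$, the element $z^{p^l}$ is central modulo $\varpi$ for all large $l$.
\item Let $f_1,\dots,f_s$ be residually central, and let $\M$ be a finitely generated $\B$-module with $\M_k$ finite over $k[f_1,\dots,f_s]$. Then for some $\epsilon$, the $f_i$ are central modulo $\epsilon$ and $\M/\epsilon$ is finite over $R/\epsilon[f_1,\dots,f_s]$.
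\end{enumerate}
\end{lem}
\begin{proof}
Choose finitely many $y_j\in\B$ generating the algebra $\B/\pi_0$.

(i) All $[z,y_j]$ lie in $\epsilon\B$ for some $\epsilon$ dividing $\pi_0$ and $p$. Left multiplication by $z$ is the sum of the commuting operators $\ad z$ and right multiplication by $z$. By the binomial theorem, $[z,\B]\subseteq\epsilon^l\B$ therefore implies $[z^p,\B]\subseteq\epsilon^{l+1}\B$ for $l\geq1$.

(ii) Choose generators $m_a$ of $\M$ which also generate $\M_k$ over $k[f]$. For suitable $\epsilon$ dividing $\pi_0$, the $f_i$ are central modulo $\epsilon$, and each $y_jm_a$ lies in the $R/\epsilon[f]$-span of the $m_b$ in $\M/\epsilon$. This span is then a $\B$-submodule, so it is all of $\M/\epsilon$.
\end{proof}

Condition (b) will be checked with the classical $p$-polynomial argument of Jacobson.

\begin{lem}\label{ppoly}
Let $S$ be a finitely generated commutative $k$-algebra, and $\mathfrak l$ a $(k,S)$-Lie--Rinehart algebra generated as an $S$-module by $\partial_1,\dots,\partial_e$. Then $U_S(\mathfrak l)$ contains central elements $\partial_i^{q_i}+\sum_{j<q_i}c_{ij}\partial_i^j$ with $c_{ij}\in S$ and $q_i\geq1$. It is finite over a finitely generated central subalgebra.
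\end{lem}
\begin{proof}
The subalgebra $S_0=k[S^p]$ is central and finitely generated, and $S+\mathfrak l$ is a finite $S_0$-module which generates $U_S(\mathfrak l)$. The operators $\ad(\partial_i^{p^j})=(\ad\partial_i)^{p^j}$, $j\geq0$, are $S_0$-linear endomorphisms of $S+\mathfrak l$. By Noetherianity, one of them is an $S_0$-linear combination of the preceding ones. This gives the central elements. Passing to symbols shows that $U_S(\mathfrak l)$ is finite over the algebra which they generate over $S_0$.
\end{proof}

Let $\A$ be a PI model and $A=\A_K$. For a finitely generated $\A_k$-module $V$, let $\Dim V$ be the dimension of its support in $\mathrm{Spec}\,Z$, with $\Dim0=-\infty$. This is the Gelfand--Kirillov dimension of $V$, so it does not depend on $Z$. For a finitely generated $A$-module $M$, choose a lattice $\M$ with $\M_K=M$ and put $\Dim M=\Dim\M_k$.

\begin{lem}\label{dim}
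$\Dim M$ is independent of $\M$, and $\Dim M=\max\{\Dim N,\Dim M/N\}$ for every submodule $N$.
\end{lem}
\begin{proof}
Let $z\in\A$ lift an element of $Z$ which annihilates $\M_k$. By Lemma \ref{central}.(i), applied together with a finite set of generators of $\M$, we have $z\M\subseteq\epsilon\M$ for some $\epsilon$. Any other lattice $\M'$ spanning $M$ is commensurable with $\M$, so $z^l\M'\subseteq\pi\M'$ for large $l$. By symmetry, $\M_k$ and $\M'_k$ have the same support. For the second claim, reduce the exact sequence of lattices $0\to\M\cap N\to\M\to\M/(\M\cap N)\to0$.
\end{proof}

\subsection{Extending the base field}
Finitely generated modules over a Noetherian Banach algebra carry a canonical Banach topology, for which submodules are closed and module maps are continuous \cite[Proposition 2.1]{ST}. Let $K'/K$ be a complete extension, and write $V'=V\hot_KK'$ for a Banach space $V$. This functor preserves kernels and surjections of bounded maps, and $V\to V'$ is injective \cite{Gruson}. The definitions needed in the last sentence of the next lemma are recalled in subsection \ref{criteria}.

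\begin{lem}\label{descent}
Let $A$ be a Banach $K$-algebra such that $A'$ is Noetherian. Then $A$ is Noetherian, and $A\to A'$ is faithfully flat on both sides. If $A'$ is Auslander regular, then so is $A$, with $\gld A\leq\gld A'$ and $j(M)=j(M')$ for finitely generated $M$.
\end{lem}
\begin{proof}
We first show that for a bounded map $u:V\to W$ we have
\begin{equation}\label{retract}
W\cap u(V')=u(V).
\end{equation}
A preimage of $w\in W$ lies in $V\hot E$ for some closed subspace $E\subseteq K'$ of countable type containing $1$. Such an $E$ admits a continuous linear form $\ell$ with $\ell(1)=1$, and applying $\mathrm{id}\otimes\ell$ gives a preimage in $V$.

By \eqref{retract}, $A\cap A'I=I$ for each left ideal $I$, and similarly on the right. So $A$ is Noetherian. It follows that $A'\otimes_AM=M'$ for finitely generated $M$, which gives faithful flatness. In particular $\Ext^i_A(M,A)\otimes_AA'=\Ext^i_{A'}(M',A')$, so grades are preserved and the Auslander condition descends. Finally, let $F_\bullet\to M$ be a resolution by finite free modules and let $N$ be finitely generated. Applying \eqref{retract} to the differentials of $\Hom_A(F_\bullet,N)$ shows that $\Ext^i_A(M,N)$ embeds into $\Ext^i_{A'}(M',N')$.
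\end{proof}

\section{Auslander regularity on the generic fibre}
\subsection{Definitions and criteria}\label{criteria}
The \textbf{grade} $j(M)$ of a module over a Noetherian ring $A$ is the least $i$ with $\Ext^i_A(M,A)\neq0$. The \textbf{Auslander condition} requires $j(N)\geq i$ for every submodule $N\subseteq\Ext^i_A(M,A)$, for all finitely generated left or right modules $M$. The ring $A$ is \textbf{Auslander regular} if it satisfies this condition and has finite global dimension.

In this subsection, $\A$ is a PI model and $A=\A_K$.

\begin{defn}
We say that $A$ satisfies $(\mathrm{CM}_n)$ if, for every finitely generated left or right module $M$,
\[ \Dim\Ext^i_A(M,A)\leq n-i\ \text{ for all } i,\qquad \Ext^i_A(M,A)=0\ \text{ for } i<n-\Dim M. \]
\end{defn}

\begin{lem}\label{CM}
Suppose that $A$ satisfies $(\mathrm{CM}_n)$ and has finite global dimension. Then $A$ is Auslander regular, and $j(M)+\Dim M=n$ for every non-zero finitely generated $M$. If all non-zero finitely generated right modules have $\Dim\geq b\geq0$, then $\gld A\leq n-b$.
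\end{lem}
\begin{proof}
A submodule of $\Ext^i_A(M,A)$ has $\Dim\leq n-i$, hence grade at least $i$. This is the Auslander condition. We have $j(M)\geq n-\Dim M$ by assumption. The biduality spectral sequence \cite[Theorem 2.2]{Lev} gives a finite filtration of $M$ by subquotients of the modules $\Ext^i_A(\Ext^i_A(M,A),A)$ with $i\geq j(M)$. So $\Dim M\leq n-j(M)$. Lastly, if $M\neq0$ has projective dimension $i$, then $\Ext^i_A(M,A)\neq0$, and thus $b\leq n-i$.
\end{proof}

\begin{lem}\label{Gor}
Suppose that $\A_k$ has an exhaustive positive filtration by finite-dimensional subspaces such that $\gr\A_k$ is a finitely generated commutative Gorenstein algebra of pure dimension $n$. Then $A$ satisfies $(\mathrm{CM}_n)$.
\end{lem}
\begin{proof}
The two conditions in $(\mathrm{CM}_n)$ hold for $\gr\A_k$ by commutative algebra. They pass to $\A_k$, since good filtrations preserve Gelfand--Kirillov dimension and $\gr\Ext^i_{\A_k}(V,\A_k)$ is a subquotient of $\Ext^i_{\gr\A_k}(\gr V,\gr\A_k)$ \cite[chapter III, section 2.2]{LVO}.

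Now let $\M$ be a lattice, with a resolution $F_\bullet$ by finite free modules. The $i$-cocycles of $\Hom_\A(F_\bullet,\A)$ form a submodule with torsionfree quotient. So they are finitely generated, and their reduction embeds into the cocycles of the reduced complex. Hence $E=\Ext^i_\A(\M,\A)$ is finitely generated and $E_k$ embeds into $\Ext^i_{\A_k}(\M_k,\A_k)$. The quotient of $E$ by its torsion is a lattice spanning $\Ext^i_A(\M_K,A)$, and the claim follows.
\end{proof}

Finite global dimension can be detected modulo a single small element, even if the reduction is singular.

\begin{lem}\label{fingl}
Let $m\geq0$.
\begin{enumerate}[(i)]
\item If $\N$ is a lattice and $\N_K$ has projective dimension at most $m$, then there is $0\neq a\in R$ which annihilates $\Ext^i_{\A/\varpi}(\N/\varpi,-)$ for all $i>m$ and all $\varpi$.
\item Let $0\neq a\in R$ and $\varpi=a\pi$. Suppose that $a$ annihilates $\Ext^{m+1}_{\A/\varpi}(Q,-)$ for every $\A/\varpi$-module $Q$ which is free over $R/\varpi$. Then $\gld A\leq m$.
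\end{enumerate}
\end{lem}
\begin{proof}
(i) The $m$th syzygy of $\N$ is finitely presented and becomes projective over $A$. So multiplication by some $a\neq0$ on it factors through a finite free module. This persists modulo $\varpi$, and the resolution remains exact modulo $\varpi$.

(ii) Let $F_\bullet$ be a resolution of a lattice $\M$ by finite free modules, and let $\mathcal S\subseteq F_m$ be the image of $F_{m+1}$. The group $\Ext^{m+1}_{\A/\varpi}(\M/\varpi,\mathcal S/\varpi)$ is the cokernel of the restriction map $\Hom(F_m/\varpi,\mathcal S/\varpi)\to\End(\mathcal S/\varpi)$. By Proposition \ref{lift}.(ii) and the hypothesis, there is thus a map $F_m\to\mathcal S$ whose restriction to $\mathcal S$ is $a(1+\pi\psi)$ with $\psi\in\End_\A(\mathcal S)$. As $\mathcal S$ is complete, $1+\pi\psi$ is invertible. So $\mathcal S_K$ is a direct summand of $(F_m)_K$, and $\M_K$ has projective dimension at most $m$.
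\end{proof}

\subsection{Completed enveloping algebras of Lie--Rinehart algebras}
Let $X$, $\O$, $\L$, $d$, $e$ be as in Theorem \ref{LRthm}, and put $\U=\h{U_\O(\L)}$ and $D=\U_K$. By Rinehart's PBW theorem \cite[Theorem 3.1]{Rinehart}, $\U$ is torsionfree. Moreover $\U/\varpi=U_{\O/\varpi}(\L/\varpi)$, which is finitely presented because $\O/\varpi$ and $\L/\varpi$ are. So $\U$ is a PI model by Lemma \ref{ppoly}.

We will use that topologically finitely presented commutative $R$-algebras are coherent \cite[Proposition 1.3]{BL}.

\begin{prop}\label{LRCM}
The algebra $D$ satisfies $(\mathrm{CM}_{d+e})$.
\end{prop}
\begin{proof}
We treat left modules; the argument for right modules is its mirror image.

\emph{Step 1: $\O$ is Gorenstein up to bounded torsion.} Lift a Noether normalization of $\O_k$ to a map $\T=R\langle t_1,\dots,t_{d'}\rangle\to\O$. It is finite by Lemma \ref{central}.(ii) and completeness. It is injective because its reduction is, so $d'=d$. By Hilbert's syzygy theorem and Proposition \ref{lift}.(ii), $\O$ has a bounded resolution by finite free $\T$-modules. Thus $\Omega=\RHom_\T(\O,\T)$ is a bounded complex of $\O$-modules with coherent cohomology.

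As $O$ is regular of pure dimension $d$, the complex $\Omega_K$ is an invertible $O$-module in degree zero. So $O$ is a direct summand of $\Omega_K^\nu$ for some $\nu$. Since $\Omega$ is pseudo-coherent, we can clear denominators to obtain morphisms
\begin{equation}\label{isog}
\O\to\Omega^\nu\to\O
\end{equation}
in the derived category of $\O$ whose composition is multiplication by some $0\neq a\in R$. Put $\varpi=a\pi$ and $\Lambda=R/\varpi$.

\emph{Step 2: localization.} Projective modules of constant rank over semilocal rings are free. So there are finitely many $g\in\Lambda[t]$, generating the unit ideal, such that $(\L/\varpi)[1/g]$ is free over $(\O/\varpi)[1/g]$. The $p$th powers of elements of $\O$ are residually central in $\U$. By Lemma \ref{central}.(i), we may therefore replace each $g$ by a power and assume it central in $\U/\varpi$. The dimension of a finitely generated $\U_k$-module is the maximum of the dimensions of its localizations at the $g$, so we may work with one $g$.

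Put $U=(\U/\varpi)[1/g]$, and choose a basis $\partial_1,\dots,\partial_e$ of $(\L/\varpi)[1/g]$, with symbols $\zeta_1,\dots,\zeta_e$ for the order filtration. Lift the central elements of $U_k$ given by Lemma \ref{ppoly} to monic elements of the same order, and raise them to a large $p$-power. We obtain central elements $\xi_i\in U$ with symbols $\zeta_i^{q_i}$ for suitable $q_i$. Set
\[ P=\Lambda[t,1/g][\xi_1,\dots,\xi_e],\qquad C=\O\otimes_\T P=(\O/\varpi)[1/g][\xi_1,\dots,\xi_e]\subseteq U. \]
Let $Z\subseteq P$ be the $\Lambda$-subalgebra generated by $g^{\pm1}$, the $\xi_i$ and large $p$-powers of the $t_j$. Then $Z$ acts centrally on $U$, and $P$ and $U$ are finite over $Z$.

\emph{Step 3: comparison of Ext groups.} Passing to symbols shows that $U$ is a free left $C$-module on the $\partial^\alpha$ with $0\leq\alpha_i<q_i$. Put $\mu=(q_1-1,\dots,q_e-1)$, and let $\phi:U\to C$ be the coefficient of $\partial^\mu$. The map
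\[ U\to\Hom_C(U,C),\qquad u\mapsto(v\mapsto\phi(vu)), \]
is a morphism of left $U$-modules, and it is filtered up to a shift. Its associated graded map sends the $\zeta^{\mu-\alpha}$ to the basis dual to the $\zeta^\alpha$. So it is an isomorphism, and by adjunction
\[ \Ext^i_U(Q,U)\cong\Ext^i_C(Q,C) \]
for every $U$-module $Q$. This isomorphism is natural in $Q$, hence $Z$-linear.

As $\O$ is torsionfree, $C=\O\otimes^{\mathbb L}_\T P$. As $\O$ is perfect over $\T$, we get $\Omega\otimes^{\mathbb L}_\O C\cong\RHom_P(C,P)$. Now apply $-\otimes_\O^{\mathbb L}C$ and then $\Ext^i_C(Q,-)$ to \eqref{isog}. We find that multiplication by $a$ on $\Ext^i_U(Q,U)$ factors $Z$-linearly through $\Ext^i_P(Q,P)^\nu$.

\emph{Step 4: supports.} Let $\M$ be a lattice over $\U$ and $Q=(\M/\varpi)[1/g]$. This module is flat over $\Lambda$ and finitely presented over the coherent ring $P$. So it has a resolution $G_\bullet$ by finite free $P$-modules, which reduces to a resolution of $Q_k$.

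Suppose that $h\in Z$ annihilates $\Ext^i_{P_k}(Q_k,P_k)$. Then $\Hom_P(G_\bullet,P)[1/h]$ is exact in degree $i$ modulo $\m$. By Lemma \ref{spread}.(ii), there is an $\epsilon$ such that it is exact in degree $i$ after tensoring with each $\epsilon^j\Lambda/\epsilon^{j+1}\Lambda$. Its terms are flat over $\Lambda$, so $\Ext^i_P(Q,P)[1/h]=0$. By Step 3, $a$ annihilates $\Ext^i_U(Q,U)[1/h]$.

Let $E=\Ext^i_\U(\M,\U)$, and let $\E$ be its quotient by torsion. As in Lemma \ref{Gor}, $\E$ is a lattice spanning $\Ext^i_D(\M_K,D)$. The long exact sequence for multiplication by $\varpi$ on $\U$ embeds $(E/\varpi)[1/g]$ into $\Ext^i_U(Q,U)$. Hence $V=(\E/\varpi)[1/g][1/h]$ is a flat $\Lambda$-module annihilated by $a$. The kernel of $a$ on a flat $\Lambda$-module $V$ is $\pi V$. Thus $V=\pi V$, and so $V=0$.

Therefore the support of $\E_k[1/g]$ in $\mathrm{Spec}\,Z$ lies in that of $\Ext^i_{P_k}(Q_k,P_k)$. Since $P_k$ is smooth of pure dimension $d+e$, the latter support has dimension at most $d+e-i$, and it is empty for $i<d+e-\Dim\M_k$.
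\end{proof}

\begin{prop}\label{LRgl}
The algebra $D$ has finite global dimension, and hence is Auslander regular.
\end{prop}
\begin{proof}
The commutative PI model $\O\hot_R\O$ has a regular generic fibre of dimension $2d$. Apply Lemma \ref{fingl}.(i) to its diagonal lattice $\O$ with $m=2d$, and let $a$ be the resulting element. Put $\varpi=a^{e+1}\pi$, $\Lambda=R/\varpi$, $S=\O/\varpi$ and $U=\U/\varpi$. Let $Q$, $Q'$ be $U$-modules with $Q$ free over $\Lambda$.

Tensoring a free bimodule resolution of $S$ with $Q$ over $S$ gives a free resolution of the $S$-module $Q$. Thus
\[ \Ext^i_S(Q,Q')\cong\Ext^i_{S\otimes_\Lambda S}(S,\Hom_\Lambda(Q,Q')), \]
and this is annihilated by $a$ for $i>2d$.

Rinehart's complex $U\otimes_S\wedge^\bullet(\L/\varpi)$ is a resolution of $S$ of length $e$ by finitely generated projective $U$-modules \cite[section 4]{Rinehart}. It splits over $S$. Tensor it with $Q$ over $S$, letting $\L$ act by the Leibniz rule. We obtain a resolution of $Q$ of length $e$ whose terms are direct summands of finite sums of the diagonal module $U\otimes_SQ$. This module is isomorphic to the module induced from the $S$-module $Q$, since $u\otimes x\mapsto u\cdot(1\otimes x)$ is bijective on associated graded modules. Hence $a^{e+1}$ annihilates $\Ext^i_U(Q,Q')$ for $i>2d+e$. Now apply Lemma \ref{fingl}.(ii), Proposition \ref{LRCM} and Lemma \ref{CM}.
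\end{proof}

\section{Bernstein's inequality}
Let $X=\Sp O$ be a non-empty smooth affinoid of pure dimension $d$.

\begin{defn}
An \textbf{$X$-structure} on a Banach $K$-algebra $E$ is a continuous morphism $\iota:O\to E$ such that for each $\partial\in\Der_K(O)$ there is $\delta\in E$ with $[\delta,\iota(f)]=\iota(\partial f)$ for all $f\in O$.
\end{defn}

An $X$-structure on $E$ induces one on $E^{\mathrm{op}}$, and on the target of any continuous morphism out of $E$. The derivations for which $\delta$ exists form an $O$-module, so $X$-structures are also preserved by complete extensions of $K$.

\subsection{Differential operators acting by endomorphisms}
\begin{prop}\label{resco}
Let $B$ be a Banach $K$-algebra such that $B\hot_KK'$ is Noetherian of global dimension at most $s$ for every complete extension $K'/K$. Let $N$ be a non-zero finitely generated $B$-module such that $E=\End_B(N)$ has an $X$-structure. Then $d\leq s$.
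\end{prop}
\begin{proof}
A finite presentation of $N$ exhibits $E$ as the kernel of a map between finite powers of $N$. So $E\hot K'=\End_{B'}(N')$, and we are free to enlarge $K$.

\emph{Step 1: after enlarging $K$, there is a $K$-rational maximal ideal $\mathfrak n\subseteq O$ with $N\neq\mathfrak nN$.} The spectrum of an element of a non-zero Banach algebra is non-empty \cite[Theorem 7.1.2]{Berk}. Explicitly, for $u\in E$ there are a complete extension $K'$ and $\lambda\in K'$ such that $u-\lambda$ is not invertible in $E\hot K'$. A surjective endomorphism of a Noetherian module is bijective, so $N'/(u-\lambda)N'\neq0$.

Let $u_1,\dots,u_m$ be affinoid generators of $O$. Apply this argument to $u_1$, then to $u_2$ acting on the resulting quotient, and so on. After $m$ field extensions, we obtain a non-zero quotient of $N$ on which every $u_i$ acts by a scalar. By continuity, $O$ acts on it through a character, and we let $\mathfrak n$ be its kernel.

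\emph{Step 2: a regular sequence.} As $X$ is smooth, we can choose $x_1,\dots,x_d\in\mathfrak n$ generating $\mathfrak nO_{\mathfrak n}$, an element $g\in O\setminus\mathfrak n$ and derivations $\partial_1,\dots,\partial_d$ with $\partial_i(x_i)=g$ and $\partial_i(x_j)=0$ for $j\neq i$. Let $V$ be $N$ or one of the $\Ext^b_B(N,B)$. This is a Noetherian $B$-module on which $E$ or $E^{\mathrm{op}}$ acts $B$-linearly. So there are endomorphisms $\delta_i$ of $V$ with $[\delta_i,f]=\partial_if$ for $f\in O$.

We claim that $x_i$ is injective on the localization at $\mathfrak n$ of $\overline V=V/(x_1,\dots,x_{i-1})V$. The operator $\delta_i$ acts on $\overline V$, since it commutes with $x_1,\dots,x_{i-1}$. Let $T\subseteq\overline V$ be the $x_i$-power torsion. It is stable under $O$ and $\delta_i$, so its annihilator in $O$ is stable under $\partial_i$. As $\overline V$ is Noetherian over $B$, this annihilator contains some $x_i^l$. It therefore contains
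\[ \partial_i^l(x_i^l)\equiv l!\,g^l\pmod{x_i}, \]
which is not in $\mathfrak n$. Thus $T_{\mathfrak n}=0$, as claimed. The Koszul complex now gives
\[ \mathrm{Tor}^O_a(O/\mathfrak n,V)=0\ \text{ for }a>0,\qquad\Ext^a_O(O/\mathfrak n,V)=0\ \text{ for }a<d. \]

\emph{Step 3: the grade of the fibre.} By Step 2, $N/\mathfrak nN=O/\mathfrak n\otimes^{\mathbb L}_ON$. Resolving $N$ by projective $B\otimes_KO$-modules, we obtain a spectral sequence
\[ \Ext^a_O(O/\mathfrak n,\Ext^b_B(N,B))\Rightarrow\Ext^{a+b}_B(N/\mathfrak nN,B). \]
By Step 2 again, $j(N/\mathfrak nN)\geq d$. But $N/\mathfrak nN$ is non-zero and finitely generated, so its grade is at most its projective dimension, which is at most $s$.
\end{proof}

\subsection{Passage to a Tate-Weyl algebra}
Let $\mathcal W_s=R\langle\tau_1,\dots,\tau_s,y_1,\dots,y_s\rangle$ be the completed Weyl algebra with $y_i=p\,\partial/\partial\tau_i$, and put $W_s=(\mathcal W_s)_K$.

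\begin{prop}\label{transfer}
Let $\A$ be a PI model, $A=\A_K$, and let $M$ be a non-zero finitely generated $A$-module with $\Dim M\leq s$. Then there are a non-zero finitely generated $W_s$-module $N$ and a continuous $K$-algebra morphism $A\to\End_{W_s}(N)$.
\end{prop}
\begin{proof}
Let $\M$ be a lattice spanning $M$. By Noether normalization, there are residually central $f_1,\dots,f_s\in\A$ such that $\M_k$ is finite over $k[f_1,\dots,f_s]$. Replacing the $f_i$ by large $p$-powers, we can assume that $[f_i,\A]\subseteq p^3\A$, by Lemma \ref{central}.(i). The $f_i$ need not commute with each other or with $\A$. We correct this by adjoining variables.

Let $\V=\A\langle\tau_1,\dots,\tau_s\rangle$, with the $\tau_i$ central, and put $\nabla_j=p\,\partial/\partial\tau_j$. The derivation $\theta_i=p^{-1}\tau_i\ad f_i$ maps $\V$ into $p^2\V$. Thus $\phi_i=\exp(\theta_i)$ is an automorphism of $\V$ which fixes all $\tau_j$ and is the identity modulo $p$. The operator $\nabla_j$ commutes with $\theta_i$ for $j\neq i$, and $[\nabla_i,\theta_i]=\ad f_i$ commutes with $\theta_i$. Hence
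\begin{equation}\label{twist}
\nabla_j\phi_i=\phi_i\nabla_j\quad(j\neq i),\qquad(\nabla_i-\ad f_i)\phi_i=\phi_i\nabla_i.
\end{equation}

Let $\V[y]$ be the skew polynomial ring in commuting variables $y_1,\dots,y_s$ with $[y_j,v]=\nabla_j(v)$ for $v\in\V$. The $y_j$ commute with $\A$. Together with \eqref{twist}, this shows that $\phi_i$ extends to a ring endomorphism of $\V[y]$ by
\[ \phi_i(y_i)=y_i-f_i,\qquad\phi_i(y_j)=y_j\quad(j\neq i). \]
The composition $\Phi=\phi_1\circ\dots\circ\phi_s$ fixes the $\tau_i$, and
\begin{equation}\label{Phi}
\Phi(y_i)=y_i-\phi_1\cdots\phi_{i-1}(f_i)\in y_i-f_i+p\V.
\end{equation}

The complete torsionfree module $\N=\M\langle\tau_1,\dots,\tau_s\rangle$ is a $\V[y]$-module, with $y_j$ acting as $p\,\partial/\partial\tau_j$. We twist this action by $\Phi$. In $\V[y]$, the Weyl algebra generated by the $\tau_i$ and $y_i$ commutes with $\A$. So we get commuting actions of $\A$ and of this Weyl algebra on $\N$, and the latter action extends to $\mathcal W_s$ by completeness.

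Choose $\epsilon$ dividing $p$ such that $\M/\epsilon$ is finite over $R/\epsilon[f_1,\dots,f_s]$, using Lemma \ref{central}.(ii). By \eqref{Phi}, the twisted action of $y_i$ on $\N/\epsilon=(\M/\epsilon)[\tau]$ is multiplication by $-f_i$. So $\N/\epsilon$ is finitely generated over $\mathcal W_s$, and by completeness so is $\N$. Put $N=\N_K$. The action of $A$ on $N$ is continuous because $\A$ preserves $\N$.
\end{proof}

\subsection{The induction}
\begin{proof}[Proof of Theorem \ref{Bernstein}]
We prove the following statement by induction on $s$, for all $K$, $\A$ and $X$ at once: if $A$ has an $X$-structure and a non-zero finitely generated module with $\Dim\leq s$, then $\dim X\leq s$. For $s=-1$ there is no such module.

Let $s\geq0$. Over any base field, $W_s$ and $W_s^{\mathrm{op}}$ have a structure for the $s$-dimensional polydisc. By the statement for $s-1$, all their non-zero finitely generated modules have $\Dim\geq s$. By Propositions \ref{LRCM} and \ref{LRgl}, $W_s$ satisfies $(\mathrm{CM}_{2s})$ and has finite global dimension. So Lemma \ref{CM} gives $\gld W_s\leq s$, over $K$ and over all its complete extensions.

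Now suppose that $A$ has an $X$-structure and a non-zero finitely generated module with $\Dim\leq s$. Proposition \ref{transfer} provides a non-zero finitely generated $W_s$-module whose endomorphism algebra has an $X$-structure. By Proposition \ref{resco}, $\dim X\leq s$.
\end{proof}

\section{Examples: enveloping algebras, differential operators and distributions}
\subsection{Enveloping algebras and differential operators}
\begin{proof}[Proof of Theorem \ref{LRthm}]
By Propositions \ref{LRCM} and \ref{LRgl} and Lemma \ref{CM}, $D$ is Auslander regular with $\gld D\leq d+e$. The anchor map makes $\O$ a lattice over $\U$, and $\Dim\O_k=d$. Hence $j(O)=e$, and so $\gld D\geq e$.

If the anchor is surjective, then $D$ and $D^{\mathrm{op}}$ have $X$-structures. Theorem \ref{Bernstein} allows us to take $b=d$ in Lemma \ref{CM}, which gives $\gld D\leq e$.
\end{proof}

Theorem \ref{Main}.(i) is the case $X=\Sp K$ with the lattice $\pi^n\mathfrak g_R$. Theorem \ref{Main}.(ii) is the case of the lattice $\pi^n\L\subseteq\Der_K(O)$. The proof also shows that every non-zero finitely generated $D_n$-module $M$ satisfies $\Dim M=2\dim X-j(M)\geq\dim X$.

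\subsection{Weyl algebras with arbitrary radii}
Let $a_i,b_i$ be positive real numbers with $a_ib_i\geq1$ for $1\leq i\leq m$. Let $W_{a,b}$ be the completion of the $m$th Weyl algebra for the Gauss norm with $|x_i|=a_i$ and $|\partial_i|=b_i$. These are the weighted completions considered in \cite{Hsiao}.

\begin{cor}
The algebra $W_{a,b}$ is Auslander regular of global dimension $m$.
\end{cor}
\begin{proof}
Choose a complete extension $K'$, with valuation ring $R'$, containing elements $\alpha_i,\beta_i$ of absolute values $a_i,b_i$. Then $W_{a,b}\hot K'$ is the algebra $D_0$ for $\O=R'\langle x_1/\alpha_1,\dots,x_m/\alpha_m\rangle$ and $\L=\bigoplus_i\O\,\partial_i/\beta_i$. The module $W_{a,b}/\sum_iW_{a,b}\partial_i$ has base change $\O\otimes_{R'}K'$, which has grade $m$. Now apply Theorem \ref{LRthm} and Lemma \ref{descent}.
\end{proof}

\subsection{Distribution algebras}\label{distr}
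We recall the construction from \cite[sections 4, 5]{ST} and \cite[section 3]{Schmidt}. Put $d=\dim_LG$, and let $\kappa=1$ for $p$ odd and $\kappa=2$ for $p=2$. Let $H\subseteq G$ be an open normal uniform pro-$p$ subgroup with minimal topological generators $h_1,\dots,h_n$, so that $n=[L:\mathbb Q_p]d$. Put $b_i=h_i-1$.

The algebra of locally $\mathbb Q_p$-analytic distributions on $H$ has a Banach completion $B$ in which the ordered monomials $b^\alpha$ form an orthogonal basis, with $\|b^\alpha\|=r^{\kappa|\alpha|}$. This norm is submultiplicative for $1/p\leq r<1$ \cite[Proposition 4.2]{ST}. The group algebra $K[H]$ is dense in $B$, and $h_1^{x_1}\cdots h_n^{x_n}=\sum_\alpha\binom{x}{\alpha}b^\alpha$.

The Lie algebra $\mathfrak h=K\otimes_{\mathbb Q_p}\mathrm{Lie}(G)$ embeds into $B$, with basis $\log h_1,\dots,\log h_n$. Let $\mathfrak a$ be the kernel of $\mathfrak h\to K\otimes_L\mathrm{Lie}(G)$, an $H$-stable ideal of codimension $d$. The algebra $D_r(H,K)$ is the quotient of $B$ by the closed ideal generated by $\mathfrak a$. For $K=L$ this is \cite[Lemma 5.1]{Schmidt}, and the algebra for general $K$ is the completed base change from $L$. Finally, $D_r(G,K)$ is a crossed product of $D_r(H,K)$ with $G/H$.

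The complete intersection in the next proposition was found by Schmidt \cite[section 5]{Schmidt} when $K$ is discretely valued and $r\in p^{\mathbb Q}$ is a non-critical radius with $r>1/p$.

\begin{prop}\label{distrmodel}
Suppose that $r^\kappa=|\rho|$ for some $\rho\in K$, and put $A=D_r(H,K)$.
\begin{enumerate}[(i)]
\item $A$ has a PI model $\A$ such that $\A_k$ is filtered with $\gr\A_k$ a commutative complete intersection of dimension $d$.
\item The trivial $A$-module $K$ has projective dimension at most $d$.
\item For every $\varpi$, $\A/\varpi$ is a Hopf algebra over $R/\varpi$, whose counit is given by the trivial module.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Put $z_i=b_i/\rho$, so that the $z^\alpha$ are an orthonormal basis of $B$. Let $\B$ be the unit ball, and choose $\epsilon$ dividing $p$ and $\rho$. Since $H$ is uniform, $h_ih_j=g^{p^\kappa}h_jh_i$ for some $g=h_1^{x_1}\cdots h_n^{x_n}$ \cite[Theorem 3.6]{DDMS}. We have $g-1\in\rho\sum_lx_lz_l+\rho^2\B$, and $p$ divides $\binom{p^\kappa}{2}$. Expanding $[b_i,b_j]=(g^{p^\kappa}-1)h_jh_i$ therefore gives
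\[ [z_i,z_j]\equiv\frac{p^\kappa}{\rho}\sum_lx_lz_l\pmod{\epsilon\B}, \]
where $p^\kappa/\rho\in R$ because $r\geq1/p$. Hence $\B/\epsilon$ is the enveloping algebra of a Lie algebra with basis $z_1,\dots,z_n$. By Lemma \ref{ppoly}, $\B$ is a PI model, and $\gr\B_k=k[z_1,\dots,z_n]$ for the degree filtration.

Let $q$ be the largest integer $l\geq1$ at which $|\rho^l/l|$ attains its maximum, and put $c=(-1)^{q-1}\rho^q/q$. Then $c^{-1}\log h_i$ lies in $\B$, and its reduction is a monic polynomial of degree $q$ in $z_i$. The $\mathbb Z_p$-span $\log H$ of the $\log h_i$ satisfies $[\log H,\log H]\subseteq p^\kappa\log H$ \cite[chapter 9]{DDMS}, and $|c|\geq|\rho|\geq|p^\kappa|$. Therefore $\mathfrak h^\circ=\bigoplus_iRc^{-1}\log h_i$ is a Lie subalgebra of $\B$.

The ideal $\mathfrak a^\circ=\mathfrak a\cap\mathfrak h^\circ$ is a direct summand of $\mathfrak h^\circ$. Choose a basis $v_1,\dots,v_n$ of $\mathfrak h^\circ$ whose first $n-d$ members span $\mathfrak a^\circ$. The symbols $\sigma_j\in\gr\B_k$ of the reductions of the $v_j$ form a basis of $\bigoplus_ikz_i^q$. In particular they form a regular sequence.

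Consider the Chevalley--Eilenberg complex $\B\otimes_R\wedge^\bullet\mathfrak a^\circ$. Filter its reduction by placing $\wedge^j\mathfrak a^\circ$ in degree $jq$. The terms involving the bracket lower the degree, so the associated graded complex is the Koszul complex of $\sigma_1,\dots,\sigma_{n-d}$. This is exact in positive degrees, and hence so is the reduction. By Proposition \ref{lift}.(iii), $\A=\B/\B\mathfrak a^\circ$ is torsionfree. The exactness of the graded complex also gives
\[ \gr\A_k=k[z_1,\dots,z_n]/(\sigma_1,\dots,\sigma_{n-d}). \]
The left ideal $B\mathfrak a$ is closed, as $B$ is Noetherian. It is stable under right multiplication by $H$, as $\mathfrak a$ is $H$-stable. So it is the closed two-sided ideal generated by $\mathfrak a$. Thus $\B\mathfrak a^\circ=\B\cap B\mathfrak a$ is a finitely generated two-sided ideal, and $\A$ is a PI model with $\A_K=A$.

(ii) The remaining $d$ symbols form a regular sequence in $\gr\A_k$. By the same argument, $\A\otimes_R\wedge^\bullet(\mathfrak h^\circ/\mathfrak a^\circ)$ is a free resolution of length $d$ of $\A/\A\mathfrak h^\circ$, and this module is a lattice with finite-dimensional reduction. By Lemma \ref{central}.(ii) with $s=0$ and completeness, it is finite over $R$. So $V=A/A\mathfrak h$ is finite-dimensional, of projective dimension at most $d$.

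As before, $A\mathfrak h$ is a two-sided ideal, so $\mathfrak h$ annihilates $V$. For large $l$, we have $h^{p^l}=\exp(p^l\log h)$ in $A$ for all $h\in H$. Hence $H$ acts on $V$ through a finite quotient. By Maschke's theorem and the density of $K[H]$, the $A$-module $V$ is semisimple. Its quotient $K$ is therefore a direct summand.

(iii) The comultiplication and antipode of $K[H]$ satisfy
\[ \Delta(z_i)=z_i\otimes1+1\otimes z_i+\rho z_i\otimes z_i,\qquad S(z_i)=-h_i^{-1}z_i. \]
They therefore extend continuously to maps $\B\to\B\hot_R\B$ and $\B\to\B$, and make $\B/\varpi$ a Hopf algebra. The elements of $\mathfrak a^\circ$ are primitive, so they generate a Hopf ideal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}.(iii)]
First let $A=D_r(H,K)$ with $r^\kappa\in|K^\times|$. By Proposition \ref{distrmodel}.(i) and Lemma \ref{Gor}, $A$ satisfies $(\mathrm{CM}_d)$.

For the global dimension, we adapt the standard fact that for a Hopf algebra over a field it is the projective dimension of the trivial module \cite{LL}. By Proposition \ref{distrmodel}.(ii) and Lemma \ref{fingl}.(i), there is $a\neq0$ which annihilates $\Ext^{d+1}_{\A/\varpi}(R/\varpi,-)$ for all $\varpi$. Take $\varpi=a\pi$ and $\Lambda=R/\varpi$, and let $Q$ be an $\A/\varpi$-module which is free over $\Lambda$. As $\A/\varpi$ is a Hopf algebra, tensoring a free resolution of $\Lambda$ with $Q$ over $\Lambda$ gives a free resolution of $Q$. Thus, for every module $Q'$,
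\[ \Ext^{d+1}_{\A/\varpi}(Q,Q')\cong\Ext^{d+1}_{\A/\varpi}(\Lambda,\Hom_\Lambda(Q,Q')) \]
is annihilated by $a$. Lemma \ref{fingl}.(ii) gives $\gld A\leq d$. By Lemma \ref{CM}, $A$ is Auslander regular and the trivial module has grade $d$. Hence $\gld A=d$.

For arbitrary $r$, choose a complete extension $K'$ whose value group contains $r$. Then $D_r(H,K)\hot K'=D_r(H,K')$. By Lemma \ref{descent}, $A=D_r(H,K)$ is Auslander regular with $\gld A\leq d$, and its trivial module has grade $d$. So again $\gld A=d$.

Finally, $A_G=D_r(G,K)$ is a crossed product of $A$ with a finite group whose order is invertible in $A$. It is thus Noetherian of global dimension $d$ \cite[Theorem 7.5.6]{MR}. For a finitely generated left or right $A_G$-module $M$, there is an isomorphism of $A$-modules $\Ext^i_{A_G}(M,A_G)\cong\Ext^i_A(M,A)$ \cite[Lemma 8.8]{ST}. So grades can be computed over $A$, and the Auslander condition passes from $A$ to $A_G$.
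\end{proof}

\end{document}
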